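\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\GM}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Fixed points and non-normal affine toric surfaces]{Fixed points and automorphism groups of \\ non-normal affine toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of a theorem of D\'iaz and Liendo: a normal affine toric surface is the normalization of a non-normal one with the same automorphism group if and only if it is none of $\GM^2$, $\GM\times\AF^1$ and $\AF^2$. The proof also covers the version for abstract group isomorphisms. In particular, it shows that no non-normal affine toric surface has automorphism group isomorphic to $\Aut(\AF^2)$. It uses no Demazure roots, no generators of automorphism groups and no earlier characterization of the affine plane.
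\end{abstract}

\maketitle

\section*{Introduction}

Throughout, varieties are irreducible and defined over an algebraically closed field $\KK$ of characteristic zero, with multiplicative group $\GM$. By an affine toric surface we mean an affine surface, normal or not, on which $T=\GM^2$ acts faithfully with an open orbit. If $X$ is the normalization of such a surface $Y$, then $\Aut(Y)$ is a subgroup of $\Aut(X)$.

D\'iaz and Liendo proved that a normal affine toric surface $X$ is the normalization of a non-normal one $Y$ with $\Aut(Y)=\Aut(X)$ exactly when $X$ is none of $\GM^2$, $\GM\times\AF^1$ and $\AF^2$ \cite[Theorem~4.5]{DL}. For $X$ without torus factor, their abstract gives a second form of the result, in which the groups are only required to be isomorphic and the normalization of $Y$ is not prescribed. Theorem~\ref{main} below contains both forms. The first examples, for the quotients $\AF^n/\mu_d$, are due to Regeta \cite{Re1}, see also \cite[Proposition~9.1]{RvS}.

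The proof in \cite{DL} extends Demazure roots to non-saturated monoids and then applies the description of $\Aut(X)$ by Arzhantsev and Zaidenberg \cite{AZ}. For the plane it quotes the characterization of $\AF^2$ in \cite{LRU}, a paper whose methods rest on the degree growth of birational maps. D\'iaz, Liendo and Regeta later obtained a more general theorem in all dimensions, over uncountable fields \cite[Theorem~A]{DLR}. Their treatment of abstract isomorphisms depends on the theory of commutative subgroups of ind-groups from \cite{CRX}, and on a comparison of roots.

We replace these tools by one question: does the group fix a point? If $X$ is singular, then $\Aut(X)$ fixes the singular point and so preserves the algebra $\KK+\mm^2$, where $\mm$ is the ideal of that point. If $X$ is smooth, then $\Aut(X)$ is transitive and cannot preserve a non-normal locus. This already proves \cite[Theorem~4.5]{DL} as stated there. For abstract isomorphisms, we show that the automorphism group of a non-normal affine toric surface either fixes a point or is solvable, and that neither is possible for a group isomorphic to $\Aut(\AF^2)$.

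Several ingredients have precedents. The surface $\spec(\KK+\mm^2)$ is the one considered in \cite{DL}. To the best of our recollection, the invariance of the powers of $\mm$ is also used for the existence statement in \cite{DLR}, and we claim no priority for that step. Lemma~\ref{linear} is known: Regeta \cite{Re2} remarks, using results on normal subgroups, that every linear representation of $\Aut(\AF^2)$ factors through the Jacobian. Our direct proof combines his idea of producing too many weights with the finite differences used by Cornulier \cite{Co}. Corollary~\ref{no-fixed} is an analogue for abstract actions of a result of Furter and Kraft on the ind-group $\SAut(\AF^n)$ \cite[Corollary~15.11.7]{FK}. Finer descriptions of groups like those in Lemma~\ref{solvable} can be found in \cite{BG,Se}. None of these results is assumed below.

Section~\ref{sec1} lists the textbook facts that we need. Section~\ref{sec2} concerns the group $\Aut(\AF^2)$, and Section~\ref{sec3} contains the theorem and its proof.

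\section{Preliminaries}\label{sec1}

\subsection{Affine toric surfaces}\label{toric}

We refer to \cite[Sections~1.1 and~1.3]{CLS}. The affine toric surfaces are the spectra of the algebras $\KK[S]$, where $S$ is a finitely generated submonoid of $\ZZ^2$ that generates $\ZZ^2$ as a group. We identify the open orbit with $T$. The normalization of such a surface is toric, and the normalization map is $T$-equivariant.

The smooth affine toric surfaces are $\GM^2$, $\GM\times\AF^1$ and $\AF^2$, with $T$ acting diagonally in suitable coordinates $(x,y)$. Any other normal affine toric surface has exactly one singular point. Indeed, its singular locus is finite by normality, hence fixed pointwise by $T$, and an affine toric variety has at most one $T$-fixed point. The ideal of this point is spanned by the non-constant monomials of $\KK[S]$.

\subsection{Normalization}\label{normalization}

Let $Y$ be a non-normal affine toric surface with normalization $X$. An automorphism of $\KK[Y]$ extends to the fraction field and preserves the integral closure $\KK[X]$. Thus
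$$T\subseteq\Aut(Y)=\{g\in\Aut(X)\mid g^*\KK[Y]=\KK[Y]\}\,.$$
We write $Z\subset X$ for the preimage of the non-normal locus of $Y$. It is closed, non-empty and stable under $\Aut(Y)$. It is contained in $X\setminus T$, because the open orbit of $Y$ is smooth.

\section{Actions of the automorphism group of the affine plane}\label{sec2}

In this section $\Aut(\AF^2)$ is regarded as an abstract group. For $f\in\KK[x]$, let $u_f$ be the automorphism $(x,y)\mapsto(x,y+f(x))$.

\begin{lemma}\label{linear}
Let $V$ be a finite-dimensional $\KK$-vector space. Then every group homomorphism $\rho\colon\Aut(\AF^2)\to\GL(V)$ sends the translation $u_1$ to the identity.
\end{lemma}

\begin{proof}
Conjugation by $(x,y)\mapsto(x,my)$ sends $u_f$ to $u_{mf}=u_f^m$, for every integer $m\geq1$. Hence $U_n=\rho(u_{x^n})$ is conjugate to all its positive powers. Its eigenvalues form a finite subset of $\KK^*$ stable under squaring, so they are roots of unity. Some positive power of $U_n$ is therefore unipotent, and so is its conjugate $U_n$. In particular, $\log U_n$ is defined by the usual series, which is a finite sum.

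Let $D$ be the image under $\rho$ of $(x,y)\mapsto(x/2,y)$. Then $DU_nD^{-1}=U_n^{2^n}$, whence
$$D(\log U_n)D^{-1}=2^n\log U_n\,.$$
Conjugation by $D$ has only finitely many eigenvalues on $\End(V)$. So for some $n$ we have $\log U_n=0$, that is, $U_n=1$.

The additive group $\{f\in\KK[x]\mid\rho(u_f)=1\}$ thus contains $x^n$. It is stable under $f(x)\mapsto f(x+1)$, as we see by conjugating with $(x,y)\mapsto(x-1,y)$. Hence it contains the $n$th finite difference of $x^n$, which is the constant $n!$. Since $u_{n!}$ is conjugate to $u_1$, we get $\rho(u_1)=1$.
\end{proof}

\begin{corollary}\label{no-fixed}
Let $W$ be an affine variety and let $G\subseteq\Aut(W)$ be a subgroup that fixes a point. Then $G$ is not isomorphic to $\Aut(\AF^2)$.
\end{corollary}

\begin{proof}
Suppose that it is, and let $g\in G$ correspond to $u_1$. Let $\mm\subset\KK[W]$ be the ideal of the fixed point. The group $G$ acts linearly on each of the finite-dimensional spaces $\KK[W]/\mm^r$, and $g$ acts trivially on all of them by Lemma~\ref{linear}. So $g^*h-h\in\bigcap_r\mm^r$ for all $h\in\KK[W]$. This intersection is zero by Krull's theorem, as $\KK[W]$ is a noetherian domain. Hence $g$ is the identity, a contradiction.
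\end{proof}

\section{Automorphism groups of non-normal affine toric surfaces}\label{sec3}

\begin{theorem}[D\'iaz and Liendo]\label{main}
For a normal affine toric surface $X$, the following are equivalent.
\begin{enumerate}[$(a)$]
\item $X$ is none of $\GM^2$, $\GM\times\AF^1$ and $\AF^2$.
\item $X$ is the normalization of a non-normal affine toric surface $Y$ with $\Aut(Y)=\Aut(X)$.
\item $X$ is the normalization of a non-normal affine toric surface $Y$ with $\Aut(Y)\simeq\Aut(X)$ as abstract groups.
\end{enumerate}
Moreover, no non-normal affine toric surface has automorphism group isomorphic to $\Aut(\AF^2)$. Consequently, if $X$ has no torus factor, then $\Aut(X)$ is isomorphic to the automorphism group of some non-normal affine toric surface if and only if $X\not\simeq\AF^2$.
\end{theorem}

The equivalence of $(a)$ and $(b)$ uses only Section~\ref{sec1}. The assertions on abstract isomorphisms require one more lemma.

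\begin{lemma}\label{solvable}
Let $Y$ be a non-normal affine toric surface with normalization $X$. If $\Aut(Y)$ fixes no point of $X$, then it is solvable. If $X=\GM\times\AF^1$, then $\Aut(Y)$ has a nilpotent subgroup of index at most $2$.
\end{lemma}

\begin{proof}
Since $T$ fixes no point of $\GM\times\AF^1$, we may assume for both assertions that $\Aut(Y)$ fixes no point of $X$. Then $X$ is smooth by \S\ref{toric}. The set $Z\subseteq X\setminus T$ of \S\ref{normalization} is closed, non-empty and $T$-stable, so $X\neq\GM^2$. If $X=\AF^2$, then $Z$ is neither the origin nor the union of the two axes, for otherwise $\Aut(Y)$ would fix the origin. Up to exchanging the coordinates of $\AF^2$, we thus have $Z=\{y=0\}$ for both $\AF^2$ and $\GM\times\AF^1$. Hence $g^*y$ is a unit times $y$, for every $g\in\Aut(Y)$.

If $X=\AF^2$, the units are constant, so $\KK[y][g^*x]=\KK[y][x]$. Therefore
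$$g(x,y)=(ax+f(y),\,by)\quad\text{with}\quad a,b\in\KK^*,\ f\in\KK[y]\,.$$
The homomorphism $g\mapsto(a,b)$ has abelian image and abelian kernel, so $\Aut(Y)$ is solvable.

If $X=\GM\times\AF^1$, the group of units modulo constants is infinite cyclic, generated by $x$. Therefore
$$g(x,y)=(ax^{\pm1},\,bx^ny)\quad\text{with}\quad a,b\in\KK^*,\ n\in\ZZ\,.$$
The elements with sign $+$ form a subgroup of index at most $2$. On it, $g\mapsto(a,n)\in\KK^*\times\ZZ$ is a homomorphism whose kernel consists of maps $(x,y)\mapsto(x,by)$, which are central. So this subgroup is nilpotent, and $\Aut(Y)$ is solvable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
$(a)\Rightarrow(b)$. Let $\mm\subset\KK[X]$ be the ideal of the unique singular point, and set
$$B=\KK+\mm^2\,.$$
Choose non-constant monomials $z_1,\dots,z_r$ generating the algebra $\KK[X]$. Then $B$ is generated by the monomials $z_iz_j$ and $z_iz_jz_l$. Since $z_i^2\in B$ and $z_i=z_i^3/z_i^2$, the surface $Y=\spec B$ is toric with normalization $X$. It is not normal, because $\KK[X]/B\simeq\mm/\mm^2\neq0$. Every automorphism of $X$ fixes the singular point, so it preserves $\mm$ and hence $B$. Thus $\Aut(Y)=\Aut(X)$.

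$(b)\Rightarrow(a)$. Each of the three excluded surfaces is an algebraic group, so its automorphism group is transitive. But $\Aut(Y)$ preserves the non-empty proper subset $Z$.

$(b)\Rightarrow(c)$ is clear. We next prove the assertion on $\Aut(\AF^2)$. Let $Y$ be any non-normal affine toric surface and suppose that $\Aut(Y)\simeq\Aut(\AF^2)$. By Corollary~\ref{no-fixed}, the group $\Aut(Y)$ fixes no point of the normalization of $Y$. By Lemma~\ref{solvable} it is solvable. This is absurd, as $\Aut(\AF^2)$ contains $\SL_2(\KK)$.

$(c)\Rightarrow(a)$. We have just excluded $X=\AF^2$, and $X=\GM^2$ is excluded by $\emptyset\neq Z\subseteq X\setminus T$. If $X=\GM\times\AF^1$, then by Lemma~\ref{solvable} the group $\Aut(X)\simeq\Aut(Y)$ has a nilpotent subgroup of index at most $2$. This subgroup contains all squares, in particular $u\colon(x,y)\mapsto(x,y+1)$ and $e\colon(x,y)\mapsto(x,2y)$. But $eue^{-1}u^{-1}=u$, so the non-trivial element $u$ lies in every term of its lower central series, a contradiction.

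The last sentence of the theorem follows, since $\AF^2$ is the only one of the three excluded surfaces without torus factor.
\end{proof}

\end{document}
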